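\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ck}{\mathrm{ck}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\me}{\mathsf{e}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\begin{document}

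\title{Borel ranks of $\omega$-powers of one-counter languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\omega$-power of a language is the set of infinite concatenations of its words.
Finkel and Lecomte asked which infinite Borel ranks occur for $\omega$-powers of context-free languages.
They conjectured that, already for one-counter languages, these ranks go up to $\gamma^1_2$, the supremum of the Borel ranks of effective analytic sets.
We refute the conjecture and show that the true supremum is the smaller ordinal $\delta^1_2$.
We further determine the ranks that occur, up to a shift by six, in terms of the constructible hierarchy.
They have both finite and very long gaps.
The same method shows that having a Borel $\omega$-power is a $\Sigma^1_2$-complete property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

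\subsection{Background}

A \emph{dictionary} is a set $D$ of nonempty finite words over a finite alphabet.
Its \emph{$\omega$-power} $D^\omega$ consists of the infinite words $v_0v_1v_2\cdots$ with all $v_i\in D$.
Languages of infinite words are built from such sets.
For instance, the context-free $\omega$-languages are the finite unions of sets $UD^\omega$ with $U$ and $D$ context-free.
Every $\omega$-power is analytic, and Niwi\'nski, Simonnet and Staiger asked how complex it can be (see the survey \cite{FL20}).

Finkel found a one-counter language whose $\omega$-power is not Borel \cite{Fin03}.
Finkel and Lecomte showed that all the classes $\bS^0_\alpha$ and $\bP^0_\alpha$ have complete $\omega$-powers, and that the dictionary can be chosen computable if $\alpha$ is computable \cite{FL07,FL09}.
Much less is known for context-free dictionaries.
One-counter languages give complete $\omega$-powers at all finite levels of the Borel hierarchy \cite{FL21} and, by recent work of Duparc, Finkel and Lecomte, for certain classes of finite differences over these levels \cite{DFL26}.
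Duparc and Finkel gave a context-free example of infinite Borel rank \cite{DF07}.

How far do these ranks go?
Kechris, Marker and Sami proved that the Borel ranks of lightface $\Sigma^1_1$ Borel sets have as their supremum an ordinal $\gamma^1_2$ that is strictly larger than $\delta^1_2$ \cite{KMS89}.\footnote{$\delta^1_2$ is the supremum of the order types of $\Delta^1_2$ wellorders of $\omega$.}
Finkel showed that $\omega$-languages accepted by one-counter B\"uchi automata have the same Borel ranks \cite{Fin06}.
Finkel and Lecomte pose the problem of determining all infinite Borel ranks of $\omega$-powers of context-free languages.
They conjecture that $\omega$-powers of one-counter languages have Borel ranks up to $\gamma^1_2$ \cite[Section 6]{FL20} (see also \cite{FL07}).

Our approach comes from the work of Carl, Schlicht and Welch on countable $\Pi^1_1$ ranks \cite{CSW22}.
They show that the lengths of these ranks have supremum $\gamma^1_2$.
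For the upper bound, they reflect the statement that a rank is bounded.
For the lower bound, they build sets from codes for \emph{indices}, the ordinals at which a new $\Sigma_1$ statement becomes true in $L$.
We apply both steps to the natural rank on the complement of an $\omega$-power.
This rank has a special feature: if it takes some value at a word, then it takes all smaller values at suffixes of that word.
Hence boundedness becomes a $\Sigma_1$ statement, and the bound drops.
For the same reason, it is not enough for the lower bound to construct a single Borel set.
One has to control the complexity of the wellfounded parts of all the illfounded codes as well.

\subsection{Results}

The first result settles the conjecture.

\begin{theorem}\label{main}
For each of the following classes of dictionaries, the Borel ranks of the Borel $\omega$-powers have supremum $\delta^1_2$, and the supremum is not attained:
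\begin{enumerate}
\item one-counter languages over $\{0,1\}$,
\item context-free languages,
\item computably enumerable (c.e.) languages.
\end{enumerate}
\end{theorem}

So the conjecture fails, although the ranks do extend far beyond the computable ordinals.
Figure \ref{figure} compares the suprema.
It also follows that there is a Borel context-free $\omega$-language such that each of its representations $\bigcup_{i<n}U_iD_i^\omega$ with context-free $D_i$ involves a non-Borel $\omega$-power.

\begin{figure}[ht]
\begin{tabular}{ l l l }
Borel sets that are & supremum of ranks & \\ \hline
$\Delta^1_1$ & $\omega_1^\ck$ & \\
$\omega$-powers of one-counter or c.e.\ languages & $\delta^1_2$ & Theorem \ref{main}\\
context-free $\omega$-languages or $\Sigma^1_1$ & $\gamma^1_2$ & \cite{Fin06,KMS89}\\ \hline
\end{tabular}
\caption{Suprema of Borel ranks.}\label{figure}
\end{figure}

The second result describes the individual ranks.
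Let $\beta_\xi$ be the least $\beta$ such that $L_\beta$ is a model of $\ZFC^-$ in which $\aleph_\xi$ exists.
Call a countable ordinal $\alpha$ \emph{reachable} if some $\Sigma_1$ sentence is false in $L_\alpha$ and true in $L_{\beta_{\alpha+1}}$.

\begin{theorem}\label{classification}
Let $\alpha$ be a countable ordinal.
\begin{enumerate}
\item\label{cl1} If $\alpha$ is the Borel rank of the $\omega$-power of a c.e.\ language, then $\alpha$ is reachable.
\item\label{cl2} If $\alpha$ is reachable and $6\leq n<\omega$, then there are one-counter languages over $\{0,1\}$ whose $\omega$-powers are $\bS^0_{\alpha+n}$-complete and $\bP^0_{\alpha+n}$-complete, respectively.
\end{enumerate}
\end{theorem}

This falls slightly short of an exact list: in each interval $[\lambda,\lambda+\omega)$, it leaves at most six ordinals undecided.
It suffices to show that the ranks do not form an initial segment.
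All nonzero ordinals up to $\beta_0$ occur, but there are gaps of unbounded length below $\delta^1_2$, and there are finite gaps as well (Theorem \ref{gaps}).

Lecomte asked for the complexity of the set of dictionaries with a Borel $\omega$-power and showed that it is $\Sigma^1_2$ \cite{Lec05}.\footnote{Together with the basis theorem for $\Sigma^1_2$ sets, this already gives the upper bound in Theorem \ref{main}. The consequence seems to have gone unnoticed.}
The known lower bounds are far below this \cite{Lec05,FL09,Fin10}.
We show that the upper bound is optimal.

\begin{theorem}\label{complete}
The set of one-counter automata whose language has a Borel $\omega$-power is $\Sigma^1_2$-complete.
The set of dictionaries over $\{0,1\}$ with a Borel $\omega$-power is $\bS^1_2$-complete.
\end{theorem}

Besides \cite{CSW22}, the proofs use the following ideas from earlier work.
The upper bound combines Louveau's separation theorem \cite{Lou80} with Stern's constructible Borel codes \cite{Ste84}, which are also treated in \cite[Section 5.2]{CSW22}.
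The comparison of models of $V=L$ one cardinal at a time goes back to Friedman \cite{Fri71}.
Harrison-Trainor showed that $\delta^1_2$ plays a similar role for Scott ranks of models of computable sentences \cite{HT18}.
On the side of automata, we adapt Finkel's dictionary that follows paths \cite{Fin03} and the device of adding words that detect errors \cite{FL07,FL09}.

\section{Preliminaries}

\subsection{Notation}

The \emph{Borel rank} of a Borel set is the least $\alpha\geq1$ such that the set is in $\bS^0_\alpha\cup\bP^0_\alpha$.
Completeness for boldface classes refers to continuous reductions.
A \emph{one-counter language} is a language accepted by final states by a nondeterministic finite automaton with one counter that can be tested for zero.
Such languages are context-free.
We write $D^*$ for the set of finite, possibly empty, concatenations of words in $D$.

The theory $\KP$ includes infinity and the full foundation scheme.
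$\ZFC^-$ is $\ZFC$ with collection and without the power set axiom.
Transitive models of $\ZFC^-$ are correct about $\Pi^1_1$ statements, and their set generic extensions again satisfy $\ZFC^-$.
We write $\alpha^\oplus$ for the least admissible ordinal above $\alpha$, and $\omega_1^z$ for the least ordinal that is not computable in the real $z$.
The forcing $\Col(\omega,\eta)$ is $\eta^{<\omega}$.
We identify its generic filters with elements of $\eta^\omega$ and write $[p]$ for the set of $g\in\eta^\omega$ that extend $p$.
Our references for admissible sets and effective descriptive set theory are \cite{Bar75} and \cite{Mos09}.

\subsection{Levels of $L$}

A \emph{level} is a set of the form $L_\alpha$.
The following consequences of condensation are standard.

\begin{fact}\label{condensation}
Suppose that $L_\delta$ is admissible and $\kappa$ is an uncountable cardinal of $L_\delta$.
Then $L_\kappa\prec_{\Sigma_1}L_\delta$, and each subset in $L_\delta$ of an element of $L_\kappa$ belongs to $L_\kappa$.
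If $\kappa$ is a successor cardinal of $L_\delta$, then $L_\kappa\models\ZFC^-$.
\end{fact}

Thus if $\aleph_{\xi+1}$ exists in an admissible level $L_\delta$, then $\beta_\xi<\delta$.
In particular, the ordinals $\beta_\xi$ are strictly increasing.
We have $\xi<\beta_\xi<\omega_1$ for countable $\xi$.

If a $\Sigma_1$ sentence $\psi$ holds in $L$, its \emph{index} is the least $\iota$ with $L_\iota\models\psi$.
Indices are successor ordinals.
So $\alpha$ is reachable if and only if there is an index $\iota$ with $\alpha<\iota<\beta_{\alpha+1}$.
Let $\sigma$ be the supremum of all indices.
Then $L_\sigma\prec_{\Sigma_1}L$ and $\sigma=\delta^1_2<\omega_1^L$ \cite[Chapter V]{Bar75}.

\subsection{Borel codes}

Let $X=A^\omega$ for a finite alphabet $A$.
A \emph{code of level $0$} is a pair $c=(0,F)$, where $F$ is a finite set of words.
It defines the clopen set $B_c=\bigcup_{v\in F}vX$.
For $\xi\geq1$, a \emph{code of level $\xi$} is a pair $c=(\xi,F)$, where $F$ is a set of codes of lower levels.
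It defines $B_c=\bigcup_{d\in F}(X\setminus B_d)$.
The hereditarily countable codes of level $\xi\geq 1$ define exactly the $\bS^0_\xi$ sets.

\begin{theorem}[Louveau \cite{Lou80}]\label{louveau}
Suppose that $1\leq\alpha<\omega_1^z$ and that $A_0$, $A_1$ are $\Sigma^1_1(z)$ sets.
If some $\bS^0_\alpha$ set contains $A_0$ and is disjoint from $A_1$, then there is such a set with a $\bS^0_\alpha$-code that is hyperarithmetic in $z$.
\end{theorem}

We include a proof of the version of Stern's lemma that we need.

\begin{lemma}[Stern]\label{stern}
Let $M=L_\beta$ be a countable model of $\ZFC^-$ and $1\leq\xi<\beta$.
\begin{enumerate}
\item\label{st1} Suppose that $p\in\Col(\omega,\eta)\in M$ forces over $M$ that $\dot c$ is a code of level $\xi$.
Let $B_{\dot c/p}$ be the set of $w\in X$ such that $w\in B_{\dot c^g}$ for nonmeager many $M$-generic $g\in[p]$.
Then $B_{\dot c/p}$ has a code of level $\xi$ in $M$.
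\item\label{st2} If $\kappa=\aleph_{\xi+1}^M$ exists, then each code of level $\xi$ in $M$ belongs to $L_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{st1}:
Consider the pairs $(q,\dot d)$ such that $q$ extends $p$, $\dot d$ is a name in the transitive closure of $\dot c$, and $q$ forces that $\dot d$ belongs to the second coordinate of $\dot c$.
Let $I\in M$ consist of those pairs for which $q$ decides the level of $\dot d$, and decides $\dot d$ itself if this level is $0$.
For generic $g\in[p]$, we have $w\in B_{\dot c^g}$ if and only if there is $(q,\dot d)\in I$ with $g\in[q]$ and $w\notin B_{\dot d^g}$.
By induction on the level, these conditions on $g$ are Borel.
Since $I$ is countable and closed under extending $q$, the Baire property gives
\[ B_{\dot c/p}=\bigcup_{(q,\dot d)\in I}(X\setminus B_{\dot d/q}). \]
If $q$ forces $\dot d=d$ for a code $d$ of level $0$, then $B_{\dot d/q}=B_d$.
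So a recursion in $M$ produces the required code.

\ref{st2}:
Argue in $M$ by induction on $\xi$.
Codes of level $0$ lie in $L_\omega$.
If $(\xi,F)$ is a code, then $F\subseteq L_{\aleph_\xi}$ by the inductive hypothesis.
Hence $(\xi,F)\in L_{\aleph_{\xi+1}}$ by Fact \ref{condensation}.
\end{proof}

\subsection{Ranks}

The following rank was studied by Lecomte \cite{Lec05}.
Given a dictionary $D$ over $A$, let $W=X\setminus D^\omega$.
Put $W_0=\emptyset$, take unions at limits, and let
\[ W_{\eta+1}=\{w\in X\mid w'\in W_\eta\text{ whenever }w=vw'\text{ with }v\in D\}. \]
These sets increase with $\eta$, and $W=W_{\omega_1}$.
Let $\rho(D)\leq\omega_1$ be the least $\eta$ with $W_\eta=W_{\eta+1}$.
Then $W=W_{\rho(D)}$.

\begin{lemma}\label{rank}
Let $D$ be a dictionary.
\begin{enumerate}
\item\label{r1} For countable $\eta$, the set $W_\eta$ is $\bP^0_{\eta+1}$, and it is $\Delta^1_1$ uniformly in $D$ and a real coding $\eta$.
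\item\label{r2} If $B\subseteq W$ is $\Sigma^1_1(z)$ and $D$ is c.e.\ in $z$, then $B\subseteq W_\eta$ for some $\eta<\omega_1^z$.
\item\label{r3} $D^\omega$ is Borel if and only if $\rho(D)<\omega_1$. This is a $\Sigma^1_2$ property of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{r1} follows by induction on $\eta$.
For \ref{r2}, consider the pairs $(w,v)$ such that $w\in B$ and $v\in D^*$ is a prefix of $w$.
Put $(w,vv')$ below $(w,v)$ if $v'\in D$.
This is a wellfounded $\Sigma^1_1(z)$ relation, so its rank is below $\omega_1^z$ by the effective Kunen--Martin theorem.
If $v$ is empty, the rank of $(w,v)$ is the least $\eta$ with $w\in W_{\eta+1}$.
Finally, \ref{r3} follows from \ref{r1} and \ref{r2}, since the equation $W_\eta=W_{\eta+1}$ is $\Pi^1_1$ in $D$ and a real coding $\eta$.
\end{proof}

\section{One-counter dictionaries}\label{section coding}

This section reduces the construction of dictionaries to a problem about graphs.

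\begin{definition}
An \emph{effective family of graphs} assigns to each $x\in2^\omega$ a set $R_x\subseteq\omega\times\omega$ of edges that is c.e.\ in $x$, uniformly in $x$.
For a vertex $j$, let $P_j$ be the set of $x$ such that $R_x$ has an infinite path starting at $j$.
Paths may repeat vertices.
The vertex $0$ is the \emph{root}.
\end{definition}

In place of $\omega$, we allow any computable set of vertices with a designated root.

\begin{proposition}\label{coding}
From an effective family of graphs, one can compute a one-counter automaton that accepts a dictionary $D$ over $\{0,1\}$ with the following properties.
\begin{enumerate}
\item\label{co1} $P_0$ is a continuous preimage of $D^\omega$.
\item\label{co2} If $\Gamma$ is $\bS^0_\alpha$ or $\bP^0_\alpha$ for some $\alpha\geq3$, and $P_j\in\Gamma$ for all $j$, then $D^\omega\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
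We may use any finite alphabet.
Replacing its letters by distinct binary words of equal length preserves one-counter languages, and it replaces $D^\omega$ by its image under a homeomorphism onto a closed set.

Write $R_x=\bigcup_nR_{x\rest n}$ for a computable monotone map $s\mapsto R_s$ into the finite sets of edges.
Fix a computable list $\langle(i_n,j_n)\mid n\in\omega\rangle$ that contains each pair infinitely often.

We first describe a machine that prints the edges.
It has finitely many counters and a finite set $Q$ of states.
Each state carries one instruction: increment a counter; branch on whether a counter is zero and decrement it if it is not; or choose one of two distinct next states.
There is a set $\Omega=\{\ms,\ma,\mm,\mb,\me\}$ of five distinguished states, which carry increment instructions.
The first counter stores a binary string, via a computable bijection that sends $0$ to the empty string.
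The machine works in rounds, each of which begins in state $\me$.
In a round, it does the following.
\begin{itemize}[leftmargin=2pc]
\item It clears all counters except the first.
\item It chooses a bit and appends it to the stored string. Let $s$ be the result and $n$ its length. No other choice is made in the round.
\item If $(i_n,j_n)\in R_s$, it \emph{prints} this edge by visiting the distinguished states in the order $\ms\,\ma^{i_n}\mm\,\mb^{j_n}$.
\item It returns to $\me$, without visiting any further distinguished states.
\end{itemize}
Such a machine exists, since counter machines compute all computable functions \cite{Min67}.

As in \cite{Min67}, a number $N\geq1$ represents the contents of the counters by the exponents of the first few primes.
Other prime factors are carried along unchanged.
Write $(q,N)\vdash(q',N')$ if $N\geq1$ and one step of the machine can lead from $(q,N)$ to $(q',N')$.
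Our alphabet is $A=Q\cup\{0\}$.
A \emph{history} is an infinite word $q_00^{N_0}q_10^{N_1}\cdots$ with $(q_i,N_i)\vdash(q_{i+1},N_{i+1})$ for all $i$.
An \emph{error} is a word $q0^Nq'0^{N'}q''$ with $q,q',q''\in Q$ and $(q,N)\not\vdash(q',N')$.
Let $h$ be the map on words that erases all letters outside $\Omega$.
Define $D=D_0\cup D_1$, where
\begin{align*}
D_0&=\{v\mid v\text{ ends with an error}\},\\
D_1&=\{v\mid v\text{ ends with }\mm\text{ and }h(v)\in \mb^j\me\,\Omega^*\ms\,\ma^j\mm\text{ for some }j\in\omega\}.
\end{align*}
To recognise an error, one needs the residue of $N$ modulo a prime $p$ given by $q$, and one has to test one of the equations $N'=pN$, $pN'=N$ and $N'=N$.
One counter suffices for this.
For $D_1$, the counter compares the two exponents.
So $D$ is a one-counter language.

For $N\geq1$, let $s_N$ be the string stored in $N$.
For $y\in2^\omega$, let $H_N(y)$ be the history that starts from $(\me,N)$ and makes the choices $y$.
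It prints each edge of $R_{s_Ny}$ infinitely often and prints no other edges.
The map $H_N$ is continuous and injective.
Thus for each finite word $v$, the set $X_{v,N}=\{vH_N(y)\mid y\in2^\omega\}$ is a compact copy of $2^\omega$.
Call $(v,N)$ \emph{good} if in every word of $X_{v,N}$, all errors lie inside the prefix $v$.

\begin{claim*}
Each $w\in D^\omega$ with only finitely many occurrences of errors belongs to $X_{v,N}$ for some good pair $(v,N)$.
\end{claim*}

\begin{proof}
In a factorisation of $w$, almost all factors are in $D_1$.
So $\me$ occurs infinitely often.
Cutting $w$ just before an occurrence of $\me$ that lies beyond all errors, we get $w=vH_N(y)$ for some $v$, $N$ and $y$.
All words in $X_{v,N}$ begin with $v\me0^Nq$ for the same state $q$.
Any error in such a word starts inside $v$ and therefore lies within this common prefix.
It thus occurs in $w$, and so it lies inside $v$.
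\end{proof}

For a word $v$, let $J(v)$ be the set of $j$ for which one can write $v=v_0v_1$ such that $v_0\in D^*$ and $h(v_1\me)$ begins with $\mb^j\me$.
This set is finite.

\begin{claim*}
If $(v,N)$ is good, then $vH_N(y)\in D^\omega$ if and only if $s_Ny\in\bigcup_{j\in J(v)}P_j$.
\end{claim*}

\begin{proof}
Take a factorisation of $vH_N(y)$.
Let $v_0$ be the longest prefix of $v$ that is a concatenation of initial factors, and write $v=v_0v_1$.
The remaining factors end outside $v$, so they are in $D_1$.
The $h$-image of the first one begins with $\mb^j\me$ for some $j\in J(v)$.
This factor ends at the letter $\mm$ of an edge printed by $H_N(y)$, and by the definition of $D_1$, the edge has the form $(j,j')$.
Then the $h$-image of the next factor begins with $\mb^{j'}\me$, so that factor ends inside a printed edge $(j',j'')$.
Continuing in this way, we obtain an infinite path from $j$.

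Conversely, take an infinite path from some $j\in J(v)$, and let $v_0$ witness $j\in J(v)$.
Choose printings of the successive edges of the path in later and later rounds.
Cut the word after $v_0$ and after the letter $\mm$ of each chosen printing.
All pieces after $v_0$ are in $D_1$.
\end{proof}

If $v$ is empty, then $(v,1)$ is good and $J(v)=\{0\}$.
So $H_1$ reduces $P_0$ to $D^\omega$, which proves \ref{co1}.

For \ref{co2}, let $E$ be the $\bP^0_2$ set of words with infinitely many occurrences of errors.
Clearly $E\subseteq D_0^\omega$.
Let $Y$ be the union of the sets $X_{v,N}$ over all good pairs; this is a $\bS^0_2$ set.
With unions over the good pairs, the first claim gives
\[
D^\omega=E\cup\bigcup(X_{v,N}\cap D^\omega),\qquad
A^\omega\setminus D^\omega=\bigl(A^\omega\setminus(E\cup Y)\bigr)\cup\bigcup(X_{v,N}\setminus D^\omega).
\]
By the second claim, each set $X_{v,N}\cap D^\omega$ is in $\Gamma$.
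If $\Gamma=\bS^0_\alpha$, the first equation shows $D^\omega\in\Gamma$.
If $\Gamma=\bP^0_\alpha$, the second one does.
\end{proof}

\section{Borel ranks}

\subsection{The upper bound}

By Lemma \ref{rank}, the Borel rank of $D^\omega$ is at most $\rho(D)+1$.
The next result is a bound in the other direction.

\begin{proposition}\label{upper}
If $D$ is c.e.\ and $D^\omega$ has Borel rank $\alpha$, then $\rho(D)<\aleph_{\alpha+1}^M$, where $M=L_{\beta_{\alpha+1}}$.
\end{proposition}

\begin{proof}
Let $\kappa=\aleph_{\alpha+1}^M$.
Put $(A_0,A_1)=(W_\kappa,D^\omega)$ if $W$ is $\bS^0_\alpha$, and $(A_0,A_1)=(D^\omega,W_\kappa)$ otherwise.
In both cases, some $\bS^0_\alpha$ set contains $A_0$ and is disjoint from $A_1$.

Let $g$ be $\Col(\omega,\kappa)$-generic over $M$, and let $z\in M[g]$ be a real coding $\kappa$.
Then $A_0$ and $A_1$ are $\Sigma^1_1(z)$ and $\alpha<\kappa<\omega_1^z$.
By Theorem \ref{louveau}, $M[g]$ contains a code $c$ of level $\alpha$, hereditarily countable in $M[g]$, with
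\[ A_0\subseteq B_c\quad\text{and}\quad B_c\cap A_1=\emptyset. \]
This statement is $\Pi^1_1$ in reals coding $c$ and $\kappa$.
So it holds in $M[g]$, and some condition $p$ forces all of the above for a name $\dot c$.
By $\Pi^1_1$ absoluteness again, $B_{\dot c^{g'}}$ contains $A_0$ and is disjoint from $A_1$ for every $M$-generic $g'\in[p]$.
Hence the same is true of $B_{\dot c/p}$.

By Lemma \ref{stern}, the set $B_{\dot c/p}$ has a code $e\in L_\kappa$.
Either this set or its complement is a set $B$ with $W_\kappa\subseteq B\subseteq W$.
Since $L_\kappa\models\ZFC^-$, the code $e$ is coded by a real $z'$ in a set generic extension of $L_\kappa$.
Then $B$ is $\Delta^1_1(z')$ and $\omega_1^{z'}\leq\kappa$.
Lemma \ref{rank} \ref{r2} gives some $\eta<\kappa$ with $B\subseteq W_\eta$.
Therefore $W_{\eta+1}\subseteq W_\kappa\subseteq W_\eta$, so $\rho(D)\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification} \ref{cl1}]
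Suppose that $D$ is c.e.\ and $D^\omega$ has Borel rank $\alpha$.
Using an algorithm that enumerates $D$, we can express the following by a $\Sigma_1$ sentence $\psi$:
\begin{quote}
\emph{There are a transitive model $N$ of $\ZFC^-$ and an infinite ordinal $\eta\in N$ such that $\Col(\omega,\eta)$ forces $W_\eta=W_{\eta+1}$ over $N$.}
\end{quote}
By $\Pi^1_1$ absoluteness, a countable $N$ and an infinite $\eta\in N$ witness this if and only if $\rho(D)\leq\eta$.
By Proposition \ref{upper}, $\psi$ holds in $M=L_{\beta_{\alpha+1}}$, with $N=L_\kappa$ for $\kappa=\aleph_{\alpha+1}^M$.
On the other hand, any witness satisfies $\alpha\leq\rho(D)+1\leq\eta+1\in N$.
So $\psi$ fails in $L_\alpha$.
\end{proof}

\subsection{Wellfounded parts}\label{section models}

Let $T$ be a computable theory that contains $\KP+V=L$.
Identify theories with elements of $2^\omega$, and let $K$ be the $\Pi^0_1$ set of complete consistent extensions of $T$.
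To each formula $\theta(v)$, we associate a \emph{term} that denotes the $<_L$-least set satisfying $\theta$, or $\emptyset$ if there is none.
For $u\in K$, the values $t^u$ of the terms $t$ form a model $M_u$ of $u$.
Each first-order statement about finitely many terms defines a relatively clopen subset of $K$.

We identify the wellfounded part of $M_u$ with its transitive collapse, and call the ordinals in it \emph{standard}.
Let $o(u)$ be their order type.
If $o(u)>\omega$, then $o(u)$ is admissible and $L_{o(u)}\subseteq M_u$ by the truncation lemma \cite[Section II.8]{Bar75}.
For a term $t$, let
\[ S_t=\{u\in K\mid t^u\text{ is a standard ordinal}\}. \]

We associate to $T$ an effective family of graphs $R^T$.
Its vertices are the terms and two further vertices $\mathsf r$ and $\mathsf l$.
The graph $R^T_u$ has the following edges:
\begin{itemize}[leftmargin=2pc]
\item from $\mathsf l$ to itself, and from $\mathsf r$ to each term;
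\item from $t$ to $t'$, if $u$ contains the sentence ``$t$ is an ordinal and $t'\in t$'';
\item from every vertex to $\mathsf l$, if $u\notin K$.
\end{itemize}
Thus $P_{\mathsf l}=2^\omega$, and each $u\notin K$ belongs to all sets $P_j$.
For $u\in K$, we have $u\in P_t$ if and only if $t^u$ is an ordinal of $M_u$ and $u\notin S_t$.
Moreover, $u\in P_{\mathsf r}$ if and only if $M_u$ is illfounded.

The next lemma bounds the complexity of $S_t$ by the number of cardinals in the wellfounded parts, however long these parts are.

\begin{lemma}\label{standard}
If $\xi$ is countable and $o(u)\leq\beta_\xi$ for all $u\in K$, then each set $S_t$ is $\bS^0_{\xi+4}$.
Hence each set $P_t$ is $\bP^0_{\xi+4}$.
\end{lemma}

\begin{proof}
We use infinitary formulas in the language with a binary relation $<$ and a ternary relation $G$.
All first-order formulas count as both $\Sigma^{\rm in}_0$ and $\Pi^{\rm in}_0$.
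For $\zeta\geq1$, a formula is $\Pi^{\rm in}_\zeta$ if it is equivalent to a countable conjunction of formulas $\forall\vec v\,\varphi$, where each $\varphi$ is $\Sigma^{\rm in}_{\zeta'}$ for some $\zeta'<\zeta$.
It is $\Sigma^{\rm in}_\zeta$ if its negation is $\Pi^{\rm in}_\zeta$.

\begin{claim*}
Suppose that $\delta\leq\beta_\xi$ is admissible and $\omega\leq\eta<\delta$.
There are a relation $G\in L_\delta$ and a $\Pi^{\rm in}_{\xi+3}$ sentence $\Phi_{\delta,\eta}$ such that $(\eta,<,G)\models\Phi_{\delta,\eta}$ and $<$ is wellfounded in every model of $\Phi_{\delta,\eta}$.
\end{claim*}

\begin{proof}
All cardinals are computed in $L_\delta$.
As $\delta\leq\beta_\xi$, the cardinal $\aleph_{\xi+1}$ does not exist.
For $\mu<\eta$, let $g_\mu\colon|\mu|\to\mu$ be the $<_L$-least bijection.
The sequence of these maps belongs to $L_\delta$: below $|\eta|$ it is definable over $L_{|\eta|}$ by Fact \ref{condensation}, and from $|\eta|$ on it exists by $\Sigma_1$-replacement.
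Let $G=\{(\mu,i,g_\mu(i))\mid\mu<\eta,\ i<|\mu|\}$ and $\mathfrak A=(\eta,<,G)$.
The functions $w\mapsto|w|$ and $(w,v)\mapsto g_w(v)$ are first-order definable in $\mathfrak A$.

By recursion on $\mu<\eta$, we construct a formula $\varphi_\mu(w)$ that defines $\mu$ in $\mathfrak A$.
It is first-order if $\mu$ is finite, and $\Pi^{\rm in}_{\zeta+1}$ if $|\mu|=\aleph_\zeta$.
The finite case is clear.
If $|\mu|=\kappa=\aleph_\zeta$, let $\varphi_\mu(w)$ be the conjunction of the following formulas.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{fa} $\forall v,v'\,(\varphi_i(v)\wedge\varphi_j(v')\to\chi(w,v,v'))$, for all $i,j<\kappa$ and all first-order $\chi$ with $\mathfrak A\models\chi(\mu,i,j)$.
\item\label{fb} $\forall v\,(v<|w|\to\bigvee_{i<\kappa}\varphi_i(v))$, if $\zeta$ is a limit ordinal.
\end{enumerate}
Each $\varphi_i$ with $i<\kappa$ is $\Pi^{\rm in}_\zeta$, and it is of strictly lower level if $\zeta$ is a limit.
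So $\varphi_\mu$ is $\Pi^{\rm in}_{\zeta+1}$.
It clearly holds of $\mu$.

Suppose that it also holds of $\mu'$.
By \ref{fa}, $\mu'$ and $\mu$ satisfy the same first-order formulas with two parameters below $\kappa$.
Hence $|\mu'|\geq\kappa$.
We also have $|\mu'|\leq\kappa$.
For limit $\zeta$, this follows from \ref{fb}.
Otherwise it holds because $\kappa$ is first-order definable in $\mathfrak A$, either as the least limit ordinal or from the preceding cardinal.
Now for $i,j<\kappa$, we have $g_\mu(i)<g_\mu(j)$ if and only if $g_{\mu'}(i)<g_{\mu'}(j)$.
So $\mu'=\mu$.

Let $\Phi_{\delta,\eta}$ be the conjunction of $\forall w\bigvee_{\mu<\eta}\varphi_\mu(w)$ and the sentences
\[ \forall w,w'\,\bigl(\varphi_\mu(w)\wedge\varphi_{\mu'}(w')\to\neg(w<w')\bigr)\qquad\text{for }\mu'\leq\mu<\eta. \]
Each $\varphi_\mu$ is $\Pi^{\rm in}_{\xi+1}$, so this is a $\Pi^{\rm in}_{\xi+3}$ sentence, and it is true in $\mathfrak A$.
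In any of its models, choose for each $w$ some $\mu$ with $\varphi_\mu(w)$.
This gives a strictly order preserving map into $\eta$.
\end{proof}

For terms $t$, $r$ and $u\in K$, consider the structure on the elements of $t^u$ in which $<$ is membership and $G$ is given by the triples in $r^u$.
Let $Z_{t,r,\delta,\eta}$ be the set of $u\in K$ such that $t^u$ is an infinite ordinal of $M_u$ and this structure satisfies $\Phi_{\delta,\eta}$.
Quantifiers over the structure become quantifiers over terms, and first-order formulas define relatively clopen sets.
So $Z_{t,r,\delta,\eta}$ is $\bP^0_{\xi+3}$.
By the claim, it is contained in $S_t$.

Conversely, suppose that $t^u$ is an infinite standard ordinal $\eta$.
Then $\delta=o(u)$ is admissible, and the relation $G\in L_\delta$ from the claim equals $r^u$ for some term $r$.
So $u\in Z_{t,r,\delta,\eta}$.
Thus $S_t$ is the union of countably many sets $Z_{t,r,\delta,\eta}$ and the closed sets $\{u\in K\mid t^u=n\}$ for $n\in\omega$.
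\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Suppose that $\iota$ is an index, $\iota<\beta_\xi$ and $\xi+5\leq\alpha<\iota^\oplus$.
Let $\Gamma$ be $\bS^0_\alpha$ or $\bP^0_\alpha$.
Then some one-counter language over $\{0,1\}$ has a $\Gamma$-complete $\omega$-power.
\end{proposition}

\begin{proof}
By Proposition \ref{coding}, it suffices to find an effective family of graphs such that all sets $P_j$ are in $\Gamma$ and the set at the root is $\Gamma$-complete.

Let $\psi$ be a $\Sigma_1$ sentence with index $\iota$, and let $\gamma=\iota^\oplus$.
Note that $\gamma\leq\beta_\xi$.
Let $T$ consist of $\KP+V=L$ and the statements ``some level satisfies $\psi$'' and ``no admissible level contains a level that satisfies $\psi$''.
The only transitive model of $T$ is $L_\gamma$.
Let $z$ be the theory of $L_\gamma$.
Then $M_z\cong L_\gamma$, and $z$ is the only $u\in K$ for which $M_u$ is wellfounded.
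Moreover, $o(u)\leq\gamma$ for all $u\in K$, since otherwise $M_u$ would contain $L_\gamma$ and violate the last axiom.
Thus in the family $R^T$, we have $P_{\mathsf r}=2^\omega\setminus\{z\}$, and each $P_t$ is $\bD^0_\alpha$ by Lemma \ref{standard}.

Since $\alpha<\gamma$, the real $z$ computes a wellorder of type $\alpha+1$.
Hence some $\bS^0_\alpha$-complete set has a Borel code that is computable in $z$.\footnote{Let $B_0=\{y\mid y(0)=1\}$. For $1\leq\zeta\leq\alpha$, let $B_\zeta=\{y\mid\exists k\ (y)_k\notin B_{\zeta_k}\}$, where $(y)_k$ is the $k$-th column of $y$ and $\langle\zeta_k\mid k\in\omega\rangle$ lists each ordinal below $\zeta$ infinitely often, computably in $z$. By induction, $B_\zeta$ is $\bS^0_\zeta$-complete. Now unfold the definition of $B_\alpha$.}
More precisely, there are a wellfounded tree $S\subseteq\omega^{<\omega}$ and sets $C_s\subseteq2^\omega$ for $s\in S$ with the following properties.
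\begin{itemize}[leftmargin=2pc]
\item $C_\emptyset$ is $\bS^0_\alpha$-complete, and $C_s$ is $\bD^0_\alpha$ for $s\neq\emptyset$.
\item If $s$ is a leaf, then $C_s$ is clopen. Otherwise $sk\in S$ for all $k$, and $C_s=\bigcup_k(2^\omega\setminus C_{sk})$.
\item $S$, its set of leaves and the clopen sets at the leaves are computable in $z$.
\end{itemize}
Let $C=C_\emptyset$ if $\Gamma=\bS^0_\alpha$, and $C=2^\omega\setminus C_\emptyset$ otherwise.

For $y\in2^\omega$, consider the following conditions on a function $e\colon S\to\omega$.
At a leaf $s$, we require $e(s)=1$ if $y\in C_s$ and $e(s)=0$ otherwise.
At any other node $s$, we require for all $k$ that
\[ e(sk)=0\ \Rightarrow\ 1\leq e(s)\leq k+1\qquad\text{and}\qquad e(s)=k+1\ \Rightarrow\ e(sk)=0. \]
By induction along $S$, there is a unique solution $e_y$.
It satisfies $e_y(s)=0$ if $y\notin C_s$, and if $s$ is not a leaf and $y\in C_s$, then $e_y(s)=k+1$ for the least $k$ with $y\notin C_{sk}$.
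So the set $\{y\mid e_y(s)=n\}$ is $\bD^0_\alpha$ unless $s=\emptyset$ and $n=0$.

Enumerate $S$ computably in $z$, beginning with $\emptyset$, and regard $e_y$ as an element of $\omega^\omega$.
Let $U_y$ be the tree of all $p\in\omega^{<\omega}$ that violate none of the above conditions and whose first entry, if there is one, is nonzero in the case $\Gamma=\bS^0_\alpha$ and zero in the case $\Gamma=\bP^0_\alpha$.
Each condition involves at most two values, so a single algorithm decides $U_y$ from the oracle $z\oplus y$.
If $y\in C$, then $e_y$ is the only infinite branch of $U_y$.
If $y\notin C$, there is none.
Thus the set of $y$ such that $p$ lies on an infinite branch of $U_y$ is
\[ C^p=\{y\in C\mid p\subseteq e_y\}, \]
and this set is in $\Gamma$.

We now define the graph with parameter $u\oplus y$.
It consists of $R^T_u$ together with new vertices $p\in\omega^{<\omega}$, and its root is the empty sequence.
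Each new vertex $p$ has an edge to $\mathsf r$.
It has an edge to $pk$ if the above algorithm, run with the oracle $u\oplus y$, accepts $pk$.
This family is effective.

For the old vertices $j$, the sets $P_j$ depend only on $u$, and we have seen that they are in $\Gamma$.
If $u\neq z$, then every new vertex has an infinite path through $\mathsf r$, whatever the algorithm does.
If $u=z$, then no infinite path passes through $\mathsf r$.
Therefore
\[ P_p=\{u\oplus y\mid u\neq z\text{ or }y\in C^p\}. \]
This set is in $\Gamma$.
At the root we have $C^\emptyset=C$, so $y\mapsto z\oplus y$ reduces $C$ to $P_\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification} \ref{cl2}]
Take an index $\iota$ with $\alpha<\iota<\beta_{\alpha+1}$.
Apply Proposition \ref{lower} with $\xi=\alpha+1$ to the ordinal $\alpha+n<\iota^\oplus$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
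The three classes are increasing.
By Theorem \ref{classification} \ref{cl1}, the Borel rank of the $\omega$-power of a c.e.\ language is below some index, and hence below $\sigma=\delta^1_2$.
Conversely, if $\iota$ is any index, then Proposition \ref{lower} with $\xi=\iota$ gives a one-counter language whose $\omega$-power has Borel rank $\iota+5$.
\end{proof}

\subsection{Gaps}

Say that $\alpha$ is \emph{realised} if both $\bS^0_\alpha$ and $\bP^0_\alpha$ have complete sets that are $\omega$-powers of one-counter languages.
Say that $\alpha$ is \emph{omitted} if no c.e.\ language has an $\omega$-power of Borel rank $\alpha$.

\begin{theorem}\label{gaps}\
\begin{enumerate}
\item\label{g1} Every $\alpha$ with $1\leq\alpha\leq\beta_0$ is realised.
\item\label{g2} For every $\eta<\delta^1_2$, there is $\alpha<\delta^1_2$ such that all ordinals in $[\alpha,\alpha+\eta]$ are omitted.
\item\label{g3} For every $k\in\omega$, there is a limit ordinal $\lambda$ such that $\lambda,\dots,\lambda+k$ are omitted and $\lambda+n$ is realised for all finite $n\geq k+7$.
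\end{enumerate}
\end{theorem}

\begin{proof}
\ref{g1}:
The index of ``some level satisfies $\ZFC^-$'' lies between $\beta_0$ and $\beta_1$.
So Proposition \ref{lower} with $\xi=1$ covers $6\leq\alpha\leq\beta_0$.
The finite cases are due to Finkel and Lecomte \cite{FL21}.

\ref{g2}:
Since $L_\sigma\prec_{\Sigma_1}L$, there is $\theta<\sigma$ such that $L_\theta$ is a model of $\ZFC^-$ in which $\eta$ is countable and $\aleph_{\omega_1}$ exists.
Let $\kappa=\omega_1^{L_\theta}$.
The indices below $\theta$ form a countable set in $L_\theta$, and they are below $\kappa$ by Fact \ref{condensation}.
So they have an upper bound $\alpha<\kappa$.
If $\alpha\leq\alpha'<\kappa$, then $\aleph_{\alpha'+2}$ exists in $L_\theta$, and hence $\beta_{\alpha'+1}<\theta$.
Thus $\alpha'$ is not reachable, and it is omitted by Theorem \ref{classification}.
Finally, $\alpha+\eta<\kappa$.

\ref{g3}:
Let $\lambda$ be the least limit ordinal such that there is no index between $\lambda$ and $\beta_{\lambda+k+1}$.
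It exists, since $\sigma$ has this property.
None of $\lambda,\dots,\lambda+k$ is reachable, so they are omitted.
Consider the following $\Sigma_1$ sentence:
\begin{quote}
\emph{There are a limit ordinal $\lambda'$ and a model $L_\beta$ of $\ZFC^-$ in which $\aleph_{\lambda'+k+1}$ exists, such that $L_{\lambda'}$ and $L_\beta$ satisfy the same $\Sigma_1$ sentences.}
\end{quote}
It is witnessed by $\lambda$ and $\beta_{\lambda+k+1}$, so it holds in $L_{\beta_{\lambda+k+2}}$.
Any witness has $\lambda'\geq\lambda$ and hence $\beta\geq\beta_{\lambda+k+1}$, so it fails in $L_{\lambda+k+1}$.
Thus $\lambda+k+1$ is reachable, and Theorem \ref{classification} \ref{cl2} applies.
\end{proof}

\section{Dictionaries with Borel $\omega$-powers}

\begin{proof}[Proof of Theorem \ref{complete}]
Both sets are $\Sigma^1_2$ by Lemma \ref{rank} \ref{r3}.

Let $B\subseteq\omega$ be $\Sigma^1_2$.
By Shoenfield's theorem, there is a computable sequence of $\Sigma_1$ sentences $\psi_n$ such that $n\in B$ if and only if $L\models\psi_n$.
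Let $T_n$ be $\KP+V=L$ together with ``no level satisfies $\psi_n$''.
Apply Proposition \ref{coding} to the family $R^{T_n}$ from Section \ref{section models}, with root $\mathsf r$.
This gives one-counter automata for dictionaries $D_n$, computably in $n$.
We show that $n\in B$ if and only if $D_n^\omega$ is Borel.

Suppose that $n\in B$, and let $\iota$ be the index of $\psi_n$.
Then $o(u)\leq\iota$ for all $u\in K$.
So $S_t$ is the set of $u\in K$ such that $t^u$ is an ordinal of order type below $\iota$, and this set is Borel.
Hence all sets $P_t$ are Borel, and so is $P_{\mathsf r}=\bigcup_tP_t$.
These countably many sets lie in a single class $\bS^0_\alpha$, so $D_n^\omega$ is Borel.

Suppose that $n\notin B$.
By Lemma \ref{rank} \ref{r3} and Shoenfield absoluteness, it suffices to show in $L$ that $D_n^\omega$ is not Borel.
So we work in $L$.
The complement of $P_{\mathsf r}$ is the set of $u\in K$ such that $M_u$ is wellfounded.
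Suppose that it is Borel.
By the boundedness theorem, the heights of these models have a countable supremum $\eta$.
Now $\eta$ is definable in $L_{\omega_1}$, and the theory $u$ of $L_{\omega_1}$ belongs to $K$.
The definable elements of $L_{\omega_1}$ form a transitive set that is isomorphic to $M_u$.
So $M_u$ is wellfounded and its height exceeds $\eta$, a contradiction.
Thus $P_{\mathsf r}$ is not Borel, and neither is $D_n^\omega$.

For the second statement, let $B\subseteq2^\omega$ be a $\Sigma^1_2$ set that is $\bS^1_2$-complete.
There is a $\Sigma_1$ formula $\psi$ such that $z\in B$ if and only if $L[z]\models\psi(z)$.
Let $T_z$ consist of $\KP+V=L[\dot z]$, the statement that no level of $L[\dot z]$ satisfies $\psi(\dot z)$, and axioms saying that the constant $\dot z$ is a real with the bits of $z$.
The family $R^{T_z}$ is effective relative to $z$, uniformly in $z$.
In the proof of Proposition \ref{coding}, give the machine an additional instruction that branches on $z(c)$, where $c$ is the content of a counter.
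The resulting dictionary $D_z$ is computable uniformly in $z$, so the map $z\mapsto D_z$ is continuous.
The proofs of \ref{co1} and \ref{co2} in that proposition are unchanged.
The above argument, with $L[z]$ in place of $L$, shows that $z\in B$ if and only if $D_z^\omega$ is Borel.
\end{proof}

\section{Conclusion and open questions}

Theorem \ref{classification} shows that one-counter languages and c.e.\ languages give the same Borel ranks up to a finite shift.
By Theorem \ref{gaps} \ref{g3}, an interval $[\lambda,\lambda+\omega)$ can be filled only in part.
An exact description therefore needs sharp versions of Proposition \ref{upper} and Lemma \ref{standard}, and these may differ for $\bS^0_\alpha$ and $\bP^0_\alpha$.

\begin{question}
Which of the ordinals left undecided by Theorem \ref{classification} are Borel ranks of $\omega$-powers of one-counter languages?
What is the least omitted ordinal?
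\end{question}

Theorem \ref{complete} concerns the class of all Borel sets.
For a fixed Borel class, Proposition \ref{upper} confines the rank to a level of $L$ that is known in advance.
So we expect a lower complexity.

\begin{question}
For fixed $\alpha\geq3$, what is the exact complexity of the set of one-counter automata whose language has a $\bS^0_\alpha$ $\omega$-power?
\end{question}

Finally, the automaton in Proposition \ref{coding} guesses both the errors and the edges that it follows.

\begin{question}
Is the supremum still $\delta^1_2$ for dictionaries accepted by deterministic one-counter automata?
\end{question}

\end{document}
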